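\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
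\DeclareMathOperator{\Res}{Res}

\title{Arithmeticity of the monodromy of\\ families of icosahedral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Looijenga proved that the monodromy group of the Wiman-Edge pencil, the family of genus $6$ curves with a faithful action of $\Af_5$, is commensurable with a Hilbert modular group. Every family of curves with a faithful $\Af_5$-action has an analogous monodromy group, which is symplectic over $\Q(\sqrt5)$. We determine this group up to commensurability for all families, in every genus. It is arithmetic with exactly eight exceptions. These are one-parameter families, and their monodromy groups are commensurable with non-arithmetic triangle groups.
\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{icosahedral curve} is a smooth, connected, complex projective curve $C$ with a faithful action of $\Af_5$. By a \emph{family} we mean a connected component of the moduli stack of such curves. If $C/\Af_5$ has genus $h$ and carries $n$ branch points, then the family of $C$ has dimension $d=3h-3+n$. We assume that $d\ge1$. Several of these families are classical:
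\begin{enumerate}
\item the \emph{Wiman-Edge pencil}, of genus $6$, with $h=0$ and branching orders $(2,2,2,3)$;
\item the \emph{Winger pencil}, of genus $10$, with $h=0$ and branching orders $(2,2,2,5)$;
\item more generally the families with $(h,n)=(0,4)$, which give icosahedral solutions of the sixth Painlev\'e equation \cite{Bo}.
\end{enumerate}

Put $p:=\frac12(1+\sqrt5)$ and $q:=p-1=p^{-1}$, and let $K:=\Q(\sqrt5)$ and $\Oc:=\Z[p]$. Let $I\cong K^3$ be the representation of $\Af_5$ as the rotation group of the icosahedron. The corresponding isotypical part of the homology of $C$ is recorded by
\[
V:=H_1(C;\Q)\otimes_{\Q\Af_5}I .
\]
This is a symplectic $K$-vector space of dimension $2d$. The integral homology and an invariant $\Oc$-lattice in $I$ define a lattice $V_\Oc\subset V$. The fundamental group of the family is the centralizer of $\Af_5$ in the mapping class group of $C$. We call its image
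\[
\Gamma\subset\Sp(V_\Oc)
\]
the \emph{icosahedral monodromy group} of the family. The group $\Sp(V_\Oc)$ is commensurable with $\Sp_{2d}(\Oc)$. We say that $\Gamma$ is \emph{arithmetic} if it has finite index in the group of integral points of its Zariski closure over $\Q$, and \emph{thin} otherwise.

For the Wiman-Edge pencil the homology is isotypical, so $\Gamma$ is the whole monodromy group. Farb and Looijenga \cite{FL} proved that it has finite index in $\SL_2(\Oc)$, and Stover \cite{St} then described it by congruences. Zi \cite{Zi}, continuing \cite{LZ}, proved arithmeticity for the Winger pencil. The general arithmeticity theorems of \cite{GLLM,Lo} require a quotient of genus at least two and a further hypothesis on the cover; in \cite{Lo} it must be trivial over a subsurface of genus two. Cyclic covers of the line are treated in \cite{Ve}, and group actions in low genus in \cite{Lu}. Here we settle the arithmeticity of $\Gamma$ for every family of icosahedral curves.

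The exceptions are best described as follows. If $(h,n)=(0,4)$, lift the four local monodromies to elements $M_1,\dots,M_4$ of the binary icosahedral group with product $1$. Their traces lie in $\{0,\pm1,\pm p,\pm q\}$. The quadruple of traces, taken up to order and an even number of sign changes, is the \emph{type} of the family. It determines the family (Theorem~\ref{thm:boalch}). An outer automorphism of $\Af_5$ changes a type into its Galois conjugate, with $p\mapsto-q$ and $q\mapsto -p$.

\begin{theorem}[{\bf Arithmeticity of the icosahedral monodromy}]\label{thm:main}
The icosahedral monodromy group of a family of icosahedral curves is arithmetic, except for exactly eight families. These have $(h,n)=(0,4)$, and their types are the four below and their Galois conjugates. For them $\Gamma$ is Zariski dense in $\SL_2(\R)\times\SL_2(\R)$, has infinite index in $\Sp(V_\Oc)$, and is commensurable with the triangle group shown.
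\[
\begin{array}{l|cccc}
\text{type}&(0,p,p,p)&(1,1,p,-p)&(1,-q,p,p)&(1,p,p,p)\\
\text{branching orders}&(2,5,5,5)&(3,3,5,5)&(3,5,5,5)&(3,5,5,5)\\
\text{genus of }C&28&29&33&33\\
\text{triangle group}&(3,5,\infty)&(3,5,\infty)&(2,5,\infty)&(5,\infty,\infty)
\end{array}
\]
In particular, $\Gamma$ is arithmetic for every family of dimension at least two.
\end{theorem}

We also identify the arithmetic group. Let $C'\to\Pb^1$ be an icosahedral curve with branching orders $(2,2,2,3)$, $(2,2,2,5)$ or $(2,2,2,2,2)$. Let $X\to\Pb^1$ be the double cover branched at the points of order $2$ and at one point that is not a branch point of $C'$. We call the normalization of $C'\times_{\Pb^1}X$ a \emph{double} of $C'$. It is an icosahedral curve with quotient $X$.

\begin{theorem}[{\bf The arithmetic groups that occur}]\label{thm:groups}
Apart from the eight thin families, $\Gamma$ has finite index in $\Sp(V_\Oc)$ except in the following cases, in which it is commensurable with the group named.
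\begin{enumerate}
\item[(i)] The types $(0,0,p,q)$, $(1,1,p,-q)$ and $(p,p,q,q)$: the group $\SL_2(\Z)$.
\item[(ii)] Doubles of Wiman-Edge or Winger curves, with $(h,n)=(1,2)$: the group $\SL_2(\Oc)\times\SL_2(\Oc)$.
\item[(iii)] Galois closures of quintic polynomials with four distinct finite critical values, with $(h,n)=(1,2)$: the group $\Sp_4(\Z)$.
\item[(iv)] Doubles of curves with branching orders $(2,2,2,2,2)$, with $(h,n)=(2,0)$: the group $\Sp_4(\Oc)\times\SL_2(\Oc)$.
\end{enumerate}
So $\Gamma$ has finite index in $\Sp(V_\Oc)$ whenever the genus of $C$ is not $19$, $28$, $29$, $33$, $37$, $41$, $49$ or $61$.
\end{theorem}

For the eight thin families, the monodromy on all of $H_1(C;\Z)$ is not arithmetic either. For the other families we make no claim about the remaining isotypical parts of the homology, which belong to the representations of degree $1$, $4$ and $5$.

\para{Method of proof}
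The representation $I$ is an adjoint representation of $\mathrm{SU}(2)$. Hence $V$ is a cotangent space of a character variety. As in Goldman's work on twist flows \cite{G1}, the vanishing cycle of a simple closed curve is the differential of its trace function. Differentiating trace identities therefore gives linear relations between vanishing cycles. We set this up in \S\ref{sect:cycles}.

In \S\ref{sect:one} we treat $d=1$. Farb and Looijenga obtained arithmeticity from two local monodromies with a common fixed line. We find such a pair for most types by writing down one point of a cubic surface, and we compute the group directly for the others. This step relies on the published, computer-assisted classification of the four-point families \cite{Bo,JMS}. Our own computations can be checked by hand.

In \S\ref{sect:higher} we treat $d\ge2$ without classifying the families. We prove that $V$ is irreducible and that some trace is irrational, except in cases (ii)--(iv). We then apply a version over $K$, proved in \S\ref{sect:algebra}, of the arithmeticity criterion of Singh and Venkataramana \cite{SV}.

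\section{Some algebra of rotations and transvections}\label{sect:algebra}

This section collects the facts about $\Af_5$ that we need, and proves the arithmeticity criteria.

\subsection{The icosahedral group}\label{subsect:ico}
We identify $I$ with the imaginary Hamilton quaternions over $K$, with inner product $(\,,)$. The binary icosahedral group is a group of unit quaternions, and it acts on $I$ by conjugation through $\Af_5$. Lifts of elements of order $1$, $2$, $3$ have trace $\pm2$, $0$, $\pm1$. The two classes of order $5$ have traces $\pm p$ and $\pm q$. The group $\Af_5$ is its own normalizer in $\SO(3)$.

Nontrivial elements with the same axis generate the same subgroup. The noncyclic proper subgroups are the \emph{dihedral} ones, of order $4$, $6$ or $10$, and the copies of $\Af_4$. The only proper inclusions among them are those of a group of order $4$ in its normalizer $\Af_4$. So each of them lies in a unique maximal subgroup. We call a subgroup \emph{polyhedral} if it preserves no line, that is, if it is $\Af_5$ or a copy of $\Af_4$. A subgroup containing an element $g$ of order $\ge3$ is polyhedral if and only if it moves the axis of $g$.

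For $M,N$ in the binary icosahedral group we have $\tr MN+\tr MN^{-1}=\tr M\tr N$ and
\begin{gather}
\tr MN^{-1}-\tr MN=4(\im M,\im N),\label{eq:inner}\\
2-\tr[M,N]=\kappa(\tr M,\tr N,\tr MN),\qquad \kappa(a,b,x):=4-a^2-b^2-x^2+abx.\label{eq:kappa}
\end{gather}
The number \eqref{eq:kappa} is zero if $M$ and $N$ commute and totally positive otherwise. If two nontrivial elements have perpendicular axes, then one of them is an involution. Indeed, in that case $\tr M\tr N=2\tr MN$, whereas $1$, $p$ and $q$ are units.

We use the classical theorem of Vogt and Fricke (see \cite{G2}). The trace of any word in $L,M,N\in\SL_2$ is an integral polynomial in the six traces of $L,M,N,LM,MN,NL$ and in $\tr LMN$. The sum and the product of $\tr LMN$ and $\tr LNM$ are integral polynomials in the six traces. For words in $L$ and $M$, the traces of $L$, $M$ and $LM$ suffice.

\subsection{Groups generated by transvections}
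In this subsection $V$ is any symplectic $K$-vector space with an $\Oc$-lattice $V_\Oc$. A \emph{transvection} with direction $v\neq0$ and coefficient $\lambda\ne0$ is the map $\xi\mapsto\xi+\lambda(v\cdot\xi)v$. Its logarithm is $\lambda v^2\in\Sym^2V=\mathfrak{sp}(V)$. The product of transvections with data $(v,\lambda)$ and $(w,\mu)$ has trace
\begin{equation}\label{eq:trace}
\dim V-\lambda\mu(v\cdot w)^2 .
\end{equation}
The following is a special case of the main theorem of \cite{BM}. For $\dim V=2$ see also \cite{Va,BO}.

\begin{theorem}[{\bf Benoist-Miquel}]\label{thm:BM}
Let $\Lambda\subset\Sp(V_\Oc)$ be a subgroup that contains finite index subgroups of the pointwise stabilizers in $\Sp(V_\Oc)$ of two complementary Lagrangians. Then $\Lambda$ has finite index in $\Sp(V_\Oc)$.
\end{theorem}

A set of nonzero vectors is \emph{connected} if it is not the union of two nonempty, mutually orthogonal subsets.

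\begin{lemma}\label{lemma:planes}
Suppose that $D\subset V$ contains a connected spanning set, and contains the plane spanned by any two of its members that are not orthogonal. Then $D=V$.
\end{lemma}
\begin{proof}
Choose spanning vectors $v_1,v_2,\dots,v_r\in D$ such that each one after the first is not orthogonal to some earlier one. By induction on $k\ge2$, the set $D$ contains a nonempty Zariski open subset of the span of $v_1,\dots,v_k$: for a general $v$ in this span we have $v\cdot v_{k+1}\ne0$, and so $v+Kv_{k+1}\subset D$. Now let $w\neq0$. For general $v\in V$, the vectors $v$ and $v+w$ lie in $D$ and are not orthogonal. Hence $w\in D$.
\end{proof}

A line is \emph{saturated} for $\Lambda\subset \Sp(V_\Oc)$ if $\Lambda$ contains two transvections with the same direction on this line whose coefficients have irrational ratio.

\begin{proposition}\label{prop:criterion}
Let $\Lambda\subset\Sp(V_\Oc)$ be generated by transvections whose directions form a connected spanning set.
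\begin{enumerate}
\item[(a)] $\Lambda$ is Zariski dense in $\Sp(V)$. If some element has irrational trace, then $\Lambda$ is Zariski dense in $\Res_{K/\Q}\Sp(V)$.
\item[(b)] If some line is saturated, then $\Lambda$ has finite index in $\Sp(V_\Oc)$.
\item[(c)] The same conclusion holds if $\Lambda$ contains an element of irrational trace and two transvections with independent, orthogonal directions.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) For the first assertion, apply Lemma~\ref{lemma:planes} to the set of $v$ for which $v^2$ lies in the Lie algebra of the Zariski closure. The Zariski closure over $\Q$ is connected, and its complexification maps onto both factors of $\Sp\times\Sp$. If it is a proper subgroup, then by Goursat's lemma its Lie algebra is the graph of an automorphism of $\mathfrak{sp}$. This automorphism is inner, so every trace equals its Galois conjugate.

(b) By Theorem~\ref{thm:BM} in dimension two, if two saturated lines are not orthogonal, then every line in their span is saturated. Let $Kv$ be saturated and let $\tau$ be a generator with direction $w$, where $v\cdot w\neq0$. Then $K\tau(v)$ is saturated and not orthogonal to $Kv$, so $Kw$ is saturated. It follows that the directions of all generators are saturated. By Lemma~\ref{lemma:planes} every line is saturated. The pointwise stabilizer of a Lagrangian $L$ is $\Sym^2L$, which is spanned by squares. So Theorem~\ref{thm:BM} applies.

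(c) Let the two transvections $\tau,\tau'$ have data $(v,\lambda)$ and $(v',\lambda')$. By (a), there is a $\Lambda$-conjugate $\tau''$ of $\tau$ whose direction $w$ satisfies $v'\cdot w\ne0$ and $\lambda^2(v\cdot w)^2\notin\Q$. Scale $v'$ so that $v'\cdot w=v\cdot w$. The span $W$ of $v,v',w$ has dimension $3$, and its radical is spanned by $e:=v'-v$. Put $\Lambda':=\langle\tau,\tau',\tau''\rangle$ and let $\bar\Lambda$ be its image in $\SL(W/Ke)$. The kernel $R$ of $\Lambda'|_W\to\bar\Lambda$ is a $\bar\Lambda$-invariant subgroup of $\Hom(W/Ke,Ke)$.

We claim that $R\ne0$. On $W$ we have
\[
\tau^m\tau'^{m'}(\xi)=\xi+(v\cdot\xi)(m\lambda v+m'\lambda'v').
\]
If $\lambda/\lambda'$ is rational, then a nonzero solution of $m\lambda+m'\lambda'=0$ gives a nonzero element of $R$. Suppose that it is irrational and that $R=0$. By (b), $\bar\Lambda$ contains an element $g$ that multiplies the image of $v$ by a unit $\varepsilon$ of infinite order. On $W$ it fixes $e$ and has an eigenvector $v_0\in v+Ke$. It normalizes the subgroup of $\bar\Lambda$ fixing the image of $v$, in which $\langle\tau,\tau'\rangle$ has finite index. Therefore $N:=\Q\lambda v+\Q\lambda'v'$ is invariant under $\varepsilon g$. This operator acts as $\varepsilon^2$ on $Kv_0$ and as $\varepsilon$ on $Ke$. These two numbers have different minimal polynomials over $\Q$, so $N=(N\cap Kv_0)\oplus(N\cap Ke)$. The last summand is zero because $\lambda/\lambda'$ is irrational. Thus $v,v'\in Kv_0$, a contradiction.

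Since $\tau\tau''$ has irrational trace, the $\Q$-algebra generated by $\bar\Lambda$ is $\End_K(W/Ke)$. So $R$ spans $\Hom(W/Ke,Ke)$ over $\Q$. The preimage of $R$ in $\Lambda'$ lies in the Heisenberg group with Lie algebra $We\subset\Sym^2V$. There $[\xi e,\eta e]$ is a fixed nonzero multiple of $(\xi\cdot\eta)e^2$. Taking commutators shows that $Ke$ is saturated, and (b) applies.
\end{proof}

Part (c) is modelled on the following criterion over $\Q$, which we use once. It is \cite[Lemma 1]{BDN}, a consequence of \cite[Theorem 1.2]{SV}.

\begin{theorem}\label{thm:SV}
A Zariski dense subgroup of an integral symplectic group over $\Q$ has finite index if it contains two transvections with independent, orthogonal directions.
\end{theorem}

\section{Vanishing cycles and trace functions}\label{sect:cycles}

Our aim in this section is to describe the local monodromies in terms of traces, and to split $V$ into summands to which Proposition~\ref{prop:criterion} applies.

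\subsection{The vanishing cycle of a curve}
A \emph{marked surface} is a compact, connected, oriented surface $S$ of negative Euler characteristic, with a homomorphism $\varphi:\pi_1(S)\to\Af_5$ that has noncyclic image and is nontrivial on each boundary component. We call a connected subsurface \emph{cyclic}, \emph{dihedral} or \emph{polyhedral} if its image under $\varphi$ is so, and \emph{full} if that image is $\Af_5$. Removing discs around the branch points of $C/\Af_5$ gives a full marked surface.

From now on a \emph{curve} on $S$ is an essential simple closed curve that is not parallel to the boundary. The \emph{order} and the \emph{axis} of a loop are those of its image under $\varphi$. We write $M_c$ for a lift of $\varphi(c)$ and $t_c$ for its trace. These are defined up to sign. On a subsurface with boundary we choose the signs so that $c\mapsto M_c$ is a homomorphism.

Regard $I$ as a local system on $S$, and let $V(S)$ be the quotient of $H_1(S;I)$ by the image of $H_1(\partial S;I)$. The intersection pairing makes $V(S)$ a symplectic space. A noncyclic group fixes no nonzero vector of $I$, so an Euler characteristic count gives $\dim V(S)=2d(S)$. Here $d(S)=3h-3+n$ if $S$ has genus $h$ and $n$ boundary components. For the surface attached to $C$ we have $V(S)=V$.

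The \emph{vanishing cycle} of a loop $c$ is
\[
\delta_c:=c\otimes(-2\im M_c)\in H_1(S;I).
\]
A cocycle $u$, representing a class in $H^1(S;I)$, defines the first order deformation $(1+\epsilon u(c))M_c$. The derivative of $t_c$ along it is
\[
\dot t_c=\tr(u(c)M_c)=u(\delta_c).
\]
So $\delta_c$ is the differential of $t_c$. We say that $c$ is \emph{stationary} for $u$ if $u(\delta_c)=0$. The dual $V(S)^*$ consists of the classes for which all boundary components are stationary. We call a curve \emph{active} in $S$ if $\delta_c\ne0$ in $V(S)$.

Intersection numbers can be computed in any subsurface containing the cycles. So a curve that is active in a marked subsurface is active in $S$. Disjoint curves have orthogonal vanishing cycles. If $a$ and $b$ cross once, at the base point, then \eqref{eq:inner} gives
\begin{equation}\label{eq:once}
\delta_a\cdot\delta_b=\pm4(\im M_a,\im M_b)=\pm(t_{ab^{-1}}-t_{ab}).
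\end{equation}

Let $c$ be a curve of order $m>1$. The $m$th power of the Dehn twist about $c$ lifts to the product of the twists about the components of the preimage of $c$, which commutes with $\Af_5$. Where a cycle crosses $c$ with coefficient $w\in I$, this map adds the cycle $c$ with coefficient $\sum_{k=1}^m\varphi(c)^kw$. That sum is $m$ times the projection of $w$ to the axis of $c$. Since $2\im M_c$ has squared length $4-t_c^2$, we obtain the Picard-Lefschetz formula
\begin{equation}\label{eq:PL}
\tau_c(\xi)=\xi+\frac{m}{4-t_c^2}\,(\delta_c\cdot\xi)\,\delta_c .
\end{equation}
Thus every active curve gives a transvection $\tau_c\in\Gamma$.

Two active curves $b,c$ form a \emph{saturating pair} if $\delta_b=\mu\delta_c$ in $V(S)$ with
\begin{equation}\label{eq:rho}
\rho:=\mu^2\,\frac{4-t_c^2}{4-t_b^2}\notin\Q .
\end{equation}
Their common line is then saturated. We call $S$ \emph{irrational} if some product $\tau_b\tau_c$ has irrational trace. By \eqref{eq:trace}, a surface that contains an irrational marked subsurface is irrational.

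\begin{lemma}\label{lemma:relations}
Let $S$ be a marked surface.
\begin{enumerate}
\item[(a)] If disjoint curves of order $>1$ cut $S$ into noncyclic pieces, then their vanishing cycles are independent in $V(S)$.
\item[(b)] Let $P$ be a cyclic subsurface whose boundary components have order $>1$. If all of them but one are stationary for $u\in H^1(S;I)$, then so is the last.
\item[(c)] If $d(S)=1$, then the vanishing cycles of curves span $V(S)$. On a one-holed torus with basis $a,b$, a class for which $a$, $b$ and $ab$ are stationary is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N$ be the union of $\partial S$ and the curves. The group $H_2(S,N;I)$ is the sum, over the pieces, of their invariants in $I$. This is zero, so $H_1(N;I)$ embeds in $H_1(S;I)$.

(b) The component of $u$ along the common axis is a homomorphism on $\pi_1(P)$. Its values on the boundary components add up to zero.

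(c) A first order deformation of an absolutely irreducible representation is trivial if it preserves all traces. By the theorem of Vogt and Fricke, all traces are polynomials in those of the boundary components and of three curves. On the torus $a$, $b$ and $ab$ suffice.
\end{proof}

\subsection{Pants decompositions and blocks}
On a planar surface we describe $\varphi$ by its values $(g_1,\dots,g_n)$ on standard boundary loops, so that $g_1\cdots g_n=1$. Changing the loops changes the tuple by the \emph{Hurwitz moves} $(g,g')\mapsto(gg'g^{-1},g)$ of adjacent entries and their inverses. These moves can bring any chosen entries to the beginning, or to the end, without changing their values.

\begin{lemma}\label{lemma:handle}
Let $S$ be a full marked surface of positive genus.
\begin{enumerate}
\item[(a)] Every nonseparating curve of order $\ge3$ lies on a polyhedral one-holed torus. If the order is $5$, this torus is full.
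\item[(b)] There is a nonseparating curve $b$ of order $\geq 3$ such that $S\ssm b$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b$ is nonseparating, then $\pi_1(S)$ is generated by $b$ and the simple loops $a$ that cross $b$ once, at the base point. If $b$ has order $\ge3$, some such $a$ must move its axis. This proves (a).

Nonseparating simple loops generate $\pi_1(S)$, so one of them, say $b$, has order $>1$. If all of them had order $\le2$, then $a$, $b$ and $ab$ would have order $\le 2$ for every $a$ as above, and $\varphi(b)$ would be central. So we may take $b$ of order $\ge3$, on a torus $T$ as in (a). The pair of pants $T\ssm b$ has two boundary loops of order $\geq 3$ with different axes, so it is polyhedral. If $b$ has order $5$, we are done. If $S\ssm b$ is not full, then it has the same image $\Af_4$ as $T\ssm b$. As $\pi_1(S)$ is generated by $\pi_1(S\ssm b)$ and $a$, the torus $T$ is then full. So $t_a,t_b,t_{ab}$ are not all integers, and we replace $b$ by a curve of order $5$ on $T$.
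\end{proof}

A pants decomposition is \emph{regular} if all its pairs of pants are noncyclic. Its curves then have order $>1$. For closed surfaces such decompositions were studied in \cite{DLS}.

\begin{lemma}
A marked surface that is planar or full has a regular pants decomposition.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:handle}(b) we may assume that $S$ is planar, with $n\ge4$. By induction it suffices to find one curve with two noncyclic sides that bounds a pair of pants. Arrange that $g_1$ and $g_2$ have different axes. The curve around the first two boundary components will do, unless $g_1g_2,g_3,\dots,g_n$ have a common axis. In that case neither $g_1$ nor $g_2$ has this axis, and we take the curve around the second and third components.
\end{proof}

Let $c_1,\dots,c_d$ be a regular decomposition. Let $\Sigma_i$ be the piece containing $c_i$ when $S$ is cut along the other $c_j$. By Lemma~\ref{lemma:relations}, there is a curve $c_i^*$ on $\Sigma_i$ with $\delta_{c_i}\cdot\delta_{c_i^*}\ne0$. It is disjoint from the other $c_j$, and so
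\begin{equation}\label{eq:basis}
\delta_{c_1},\dots,\delta_{c_d},\delta_{c_1^*},\dots,\delta_{c_d^*}\quad\text{is a basis of }V(S).
\end{equation}

Split the set of vanishing cycles of active curves into maximal connected subsets, and call their spans the \emph{blocks} of $S$. By \eqref{eq:basis}, $V(S)$ is the orthogonal direct sum of its blocks. We say that an active curve lies in a block if its vanishing cycle does. Each block has as a basis those pairs $\delta_{c_i},\delta_{c_i^*}$ that it contains. The group generated by all the $\tau_c$ is the direct product of the groups $\Gamma_U$ generated by the curves in the blocks $U$, and $\Gamma$ permutes the blocks. Proposition~\ref{prop:criterion} now gives the following.

\begin{corollary}\label{cor:block}
The group $\Gamma_U$ has finite index in $\Sp(U\cap V_\Oc)$ if $U$ contains a saturating pair. The same holds if $\dim U\ge4$ and $U$ contains curves $b,c$ such that $\tau_b\tau_c$ has irrational trace. \qed
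\end{corollary}

\subsection{The four-holed sphere}
We recall the trace coordinates on a four-holed sphere; see \cite{G2,CL}. Choose lifts of the boundary loops with $M_1M_2M_3M_4=1$, and put
\[
a_i=\tr M_i,\qquad x=\tr M_1M_2,\qquad y=\tr M_2M_3,\qquad z=\tr M_1M_3 .
\]
We also write $x,y,z$ for the three curves with these traces. The $\SL_2(\Cb)$-characters with given $a_i$ are the points of the cubic surface
\[
F:=x^2+y^2+z^2+xyz-\theta_1x-\theta_2y-\theta_3z+\theta_4=0,
\]
where
\begin{gather*}
\theta_1=a_1a_2+a_3a_4,\qquad \theta_2=a_2a_3+a_1a_4,\qquad \theta_3=a_1a_3+a_2a_4,\\
\theta_4=a_1^2+a_2^2+a_3^2+a_4^2+a_1a_2a_3a_4-4 .
\end{gather*}
There is one curve $x'$ other than $x$ that meets each of $y$ and $z$ twice. Its trace is $\tr(M_1M_3M_1^{-1}M_4)$. With $y'$ and $z'$ defined likewise, we have
\begin{equation}\label{eq:flip}
x+x'+yz=\theta_1,\qquad y+y'+xz=\theta_2,\qquad z+z'+xy=\theta_3 .
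\end{equation}
Replacing $x$ by $x'$ defines an involution $s_x$ of the cubic surface, and $s_y,s_z$ are defined likewise. The pure mapping class group acts as the group of even words in these three involutions. At a smooth point, $V(S)^*$ is the tangent plane. So $V(S)$ is spanned by $\delta_x=dx$, $\delta_y=dy$ and $\delta_z=dz$, with the single relation
\begin{equation}\label{eq:dF}
F_x\,dx+F_y\,dy+F_z\,dz=0 .
\end{equation}

\section{The monodromy of the one-parameter families}\label{sect:one}

In this section we prove Theorems~\ref{thm:main} and \ref{thm:groups} for $d=1$. The starting point is the following result of Boalch \cite[\S\S2--4]{Bo}. It is also a special case of the theorem of James, Magaard and Shpectorov \cite{JMS}.

\begin{theorem}[{\bf Boalch}]\label{thm:boalch}
Two families with $(h,n)=(0,4)$ and the same type coincide.
\end{theorem}

\subsection{The list of types}
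There are $35$ unordered quadruples from $\{0,1,p,q\}$, and the $15$ without a zero come with two signs. Of these $50$ types, $12$ are Galois invariant. So there are $31$ types up to conjugation. Conjugate types have conjugate monodromy groups, and we treat one of each pair.

Five types do not occur. For $(0,0,0,0)$, the image of $\varphi$ would be a quotient of a solvable Euclidean group. For the other four we use that $\kappa(a_1,a_2,x)$ and $\kappa(a_3,a_4,x)$ are nonnegative in both real embeddings. We have $\kappa(a,-b,x)=\kappa(a,b,-x)$ and
\begin{align*}
\kappa(1,1,x)&=(2-x)(1+x),& \kappa(1,p,x)&=q^2+px-x^2,\\
\kappa(p,p,x)&=(2-x)(x-q),& \kappa(p,q,x)&=(p-x)(x+q).
\end{align*}
For $(1,p,p,-p)$ and $(p,p,p,-p)$, no $x$ satisfies both inequalities. For $(1,1,1,-1)$ they force $x,y,z\in\Z$, so that all traces are integers. For $(p,p,p,-q)$ they force $x=y=z=q$, so that the $M_i$ commute.

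The remaining $26$ types are the $17$ in Table~\ref{table:one}, the six in Table~\ref{table:two}, and the following three, which we call \emph{modular}:
\begin{equation}\label{eq:modular}
\begin{array}{ccc}
(a_1,a_2,a_3,a_4)&(\theta_1,\theta_2,\theta_3,\theta_4)&(x,y,z)\\ \hline
(0,0,p,q)&(1,0,0,-1)&(1,1,-1)\\
(1,1,p,-q)&(0,1,1,0)&(0,1,1)\\
(p,p,q,q)&(3,2,2,3)&(1,1,1)
\end{array}
\end{equation}
For each type we list a smooth point of the cubic surface with coordinates in $\Oc$ (in Table~\ref{table:two}, take the first point). The entries can be checked with $p^2=p+1$, $p+q=\sqrt5$, $4-p^2=\sqrt5q$ and $4-q^2=\sqrt5p$.

Each of these points comes from a full marked surface. Indeed, in every case $\kappa(a_3,a_4,x)$ is one of $1$, $2$, $p^2$, $q^2$, $\sqrt5q$, so it is totally positive. The trace form on $1,M_3,M_4$ has Gram determinant $2\kappa(a_3,a_4,x)$. Hence a representation with this character spans an $\Oc$-order in a totally definite quaternion algebra, and its image is finite. The associated rotation group is noncyclic and has an element of order $5$, and its lifts have traces in $K$. So it is icosahedral or dihedral of order $10$. The latter is excluded, since in each case either one of $a_i,x,y,z,x'$ is $\pm1$ or all four generators have order $5$. By Theorem~\ref{thm:boalch}, we may use the listed point as the base point of the family.

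\subsection{Saturating pairs}
We use two sources of saturating pairs. If $F_x=0$ and $F_yF_z\ne0$, then \eqref{eq:dF} gives $\delta_y=-(F_z/F_y)\delta_z\neq0$. For the pair $y,z$, the ratio \eqref{eq:rho} is
\begin{equation}\label{eq:first}
\rho=\frac{F_z^2\,(4-z^2)}{F_y^2\,(4-y^2)} .
\end{equation}
If $y=z$ and $F_y=F_z\ne0$, then \eqref{eq:flip} and \eqref{eq:dF} give
\[
\delta_{x'}=-dx-y(dy+dz)=(yF_x/F_y-1)\,\delta_x .
\]
For the pair $x',x$ we then have $x'=x-F_x$ and
\begin{equation}\label{eq:second}
\rho=\Big(\frac{yF_x}{F_y}-1\Big)^2\,\frac{4-x^2}{4-x'^2}.
\end{equation}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{ccccc}
(a_1,a_2,a_3,a_4)&(\theta_1,\theta_2,\theta_3,\theta_4)&(x,y,z)&(F_x,F_y,F_z)&\rho\\ \hline
(0,0,1,1)&(1,0,0,-2)&(1,p,-q)&(0,p^2,q^2)&q^6\\
(0,1,0,p)&(0,0,p,-q^2)&(0,q,0)&(0,2q,-p)&p^3/\sqrt5\\
(0,0,p,p)&(p^2,0,0,2q)&(p,1,-q)&(0,1,q^2)&\sqrt5q^3/3\\
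(0,1,1,1)&(1,1,1,-1)&(1,p,-q)&(0,p,-q)&q^2\\
(0,p,1,1)&(1,p,p,q)&(0,p,q)&(0,p,-q^2)&q^4\\
(0,1,p,p)&(p^2,p,p,\sqrt5)&(1,1,q)&(0,1,q)&\sqrt5q/3\\
(0,1,p,q)&(1,p,q,0)&(1,1,-1)&(0,-q,-p)&p^4\\
(0,p,p,q)&(1,p^2,1,p)&(0,1,1)&(0,-q,1)&p^2\\
(1,1,p,p)&(p+2,2p,2p,3p+1)&(1,1,p)&(0,q^2,1)&\sqrt5p^3/3\\
(1,1,p,q)&(2,\sqrt5,\sqrt5,2)&(1,0,p)&(0,-q,1)&\sqrt5p/4\\
(1,q,p,p)&(2p,p^2,p^2,p^3)&(p,0,1)&(0,-1,-q)&3q^2/4\\ \hline
(0,0,0,1)&(0,0,0,-3)&(q,1,1)&(\sqrt5,p^2,p^2)&q^6\\
(0,0,0,p)&(0,0,0,p-3)&(q,q,q)&(p,p,p)&\sqrt5q^3/3\\
(1,1,1,1)&(2,2,2,1)&(p,1,1)&(\sqrt5,p,p)&q^6\\
(1,1,1,p)&(p^2,p^2,p^2,2p)&(0,1,1)&(-p,-q,-q)&4p^3/\sqrt5\\
(1,1,1,-p)&(-q,-q,-q,0)&(0,0,0)&(q,q,q)&4q/\sqrt5\\
(p,p,p,p)&(2p^2,2p^2,2p^2,7p+2)&(p,p,p)&(q,q,q)&\sqrt5q^3/3
\end{array}
\]
\caption{Saturating pairs. The upper part uses \eqref{eq:first} and the lower part uses \eqref{eq:second}.}\label{table:one}
\end{table}

\begin{proposition}\label{prop:table}
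A full four-holed sphere whose type is in Table~\ref{table:one} has a saturating pair, and so has every full one-holed torus. In these cases $\Gamma$ has finite index in $\Sp(V_\Oc)$.
\end{proposition}
\begin{proof}
All the values of $\rho$ in the table are irrational.

Let $T$ be a full one-holed torus with basis $a,b$. The half-turn $j$ about the line perpendicular to the axes of $a$ and $b$ inverts $\varphi(a)$ and $\varphi(b)$. So it normalizes $\Af_5$, and hence lies in it. Thus $\varphi$ extends to the quotient of $T$ by the elliptic involution, with the involutions $\varphi(a)j$, $j$, $j\varphi(b)$ at the three cone points. This gives a full four-holed sphere $\Sigma$ of type $(0,0,0,a_4)$. The projection induces a surjection $V(T)\to V(\Sigma)$, which is an isomorphism since both have dimension $2$. Every curve on $\Sigma$ lifts to a curve on $T$ with the same vanishing cycle. So a saturating pair of $\Sigma$ lifts to one of $T$.

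The last assertion follows from Corollary~\ref{cor:block}.
\end{proof}

The rows $(0,0,0,1)$ and $(0,0,0,p)$ are the Wiman-Edge and Winger pencils. The value $q^6$ agrees with the ratio of the coefficients $p^{-3}$ and $p^{3}$ of the two parallel local monodromies computed in \cite{FL}.

\subsection{The modular types}
\begin{proposition}\label{prop:modular}
For the three modular types, no curve has order $5$, and $\Gamma$ is commensurable with $\SL_2(\Z)$.
\end{proposition}
\begin{proof}
In \eqref{eq:modular}, both $F$ and the base point are defined over $\Z$. So the whole orbit of the base point is integral, which gives the first assertion. It also follows that a finite index subgroup of $\Gamma$ preserves a $\Q$-form of $V$. The spaces $V\otimes_K\R$ carry a polarized variation of Hodge structure of weight $-1$. A lattice in the $\Q$-form therefore defines a family of elliptic curves over a finite cover of the base. Its monodromy contains a transvection, so its classifying map to the modular curve is a nonconstant algebraic map. Hence the monodromy has finite index in $\SL_2(\Z)$.
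\end{proof}

\subsection{The triangle groups}
For $s,t\in\Oc$, put
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r_t=\begin{pmatrix}-1&-t\\0&1\end{pmatrix},\qquad n_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \Delta(s,t)=\langle-1,\sigma,r_s,r_t\rangle .
\]
We have $r_sr_t=n_{t-s}$. For $\lambda=1$ or $q$, the element $n_\lambda r_0\sigma$ has order $3$ or $5$ modulo $\pm1$, while $r_0\sigma$ has order $2$. Writing out this relation of odd length gives
\begin{equation}\label{eq:odd}
r_0\sigma\in\langle-1,\,n_\lambda,\,\sigma n_\lambda\sigma\rangle\qquad(\lambda=1,q).
\end{equation}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cccc}
(a_1,a_2,a_3,a_4)&(\theta_1,\theta_2,\theta_3,\theta_4)&\text{chain of points}&(s,t)\\ \hline
(1,1,p,-p)&(-p,0,0,q)&(-1,0,0),\ (-q,0,0)&(-1,-q)\\
(p,p,q,-q)&(\sqrt5,0,0,1)&(q,0,0),\ (p,0,0)&(q,p)\\
(0,p,p,p)&(p^2,p^2,p^2,3p-1)&(1,1,1),\ (q,1,1)&(1,q)\\
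(p,p,p,q)&(p+2,p+2,p+2,3p+2)&(1,1,1),\ (p,1,1)&(1,p)\\
(1,-q,p,p)&(2,q,q,1)&(1,0,0),\ (1,q,0)&(0,q)\\
(1,p,p,p)&(p^3,p^3,p^3,5p+1)&(p,1,1),\ (p,p,1),\ (p,p,q)&(2,q)
\end{array}
\]
\caption{The six remaining types.}\label{table:two}
\end{table}

\begin{lemma}
For the types in Table~\ref{table:two}, the group $\Gamma$ is commensurable with $\Delta(s,t)$.
\end{lemma}
\begin{proof}
Consider the group generated by $s_x,s_y,s_z$ and the coordinate permutations that preserve $F$. Let $\tilde\Gamma$ be the group of derivatives of its stabilizer at the base point. The pure mapping classes form a subgroup of finite index, and $\varphi$ has only finitely many lifts. So $\tilde\Gamma$ is commensurable with $\Gamma$, acting on $V^*\cong V$.

Consecutive points of a chain are exchanged by one of $s_x,s_y,s_z$. We use its derivative to identify their tangent planes. By \eqref{eq:flip}, at a point $P$ of the chain each of the three involutions either fixes $P$, or is conjugate to such an exchange by a permutation fixing $P$. So the chain represents the whole orbit modulo permutations. It follows that $\tilde\Gamma$ is generated by the derivatives of the involutions and permutations that fix a point of the chain. We compute these from \eqref{eq:flip} and \eqref{eq:dF}.

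In the first four rows, use the coordinates $(dy,dz)$. The exchange of $y$ and $z$ acts as $\sigma$. At each listed point other than $(1,1,1)$ we have $dx=0$. There $s_y$ and $s_z$ fix the point and act as $r_x$ and $\sigma r_x\sigma$. At $(1,1,1)$ we have $dx+dy+dz=0$, and the exchange of $x$ and $y$ acts as $r_1$. Hence $\pm\tilde\Gamma=\Delta(s,t)$.

In the fifth row, use $(dx,dz)$. At $(1,0,0)$ we have $dy=-dz$. There $s_x$ acts as $r_0$, and the exchange of $y$ and $z$ acts as $-r_0$. At $(1,q,0)$ we have $dy=0$, and $s_x,s_z$ act as $r_q$ and $\sigma r_q\sigma$. So $\tilde\Gamma$ contains $n_q$ and $\sigma n_q\sigma$. By \eqref{eq:odd} it contains $\sigma$, and so it equals $\Delta(0,q)$.

In the last row, use $(dx,dy)$ at the second and third points. At $(p,p,q)$ we obtain $\sigma$, $r_q$ and $\sigma r_q\sigma$ as before. At $(p,p,1)$ we obtain $\sigma$, and $dz=-p(dx+dy)$. At $(p,1,1)$ we have $dy=-dz$. There the exchange of $y$ and $z$ acts as $(dx,dz)\mapsto(dx,-dz)$, and $s_x$ acts as the negative of this map. Transported to $(p,p,1)$, the map becomes $(dx,dy)\mapsto(dx,-dy-2dx)$, which is $\sigma r_2\sigma$. So $\tilde\Gamma=\Delta(2,q)$.
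\end{proof}

\begin{proposition}\label{prop:triangle}
For the types $(p,p,q,-q)$ and $(p,p,p,q)$, the group $\Gamma$ has finite index in $\Sp(V_\Oc)$. For the other four types of Table~\ref{table:two}, it is thin and is as described in Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
The group $\Delta(s,t)$ contains the opposite transvections $n_{t-s}$ and $\sigma n_{t-s}\sigma$. For $(s,t)=(q,p)$ and $(1,p)$ we have $t-s=1$ and $q$. By \eqref{eq:odd}, $\Delta(s,t)$ then contains $r_0$, and hence $n_s$ and $n_t$. Since $s/t$ is irrational, Proposition~\ref{prop:criterion}(b) applies.

In the other four cases $(t-s)^2$ is irrational, so Zariski density follows from Proposition~\ref{prop:criterion}(a). After Galois conjugation, $(s,t)$ becomes $(-1,p)$, $(1,-p)$, $(0,-p)$ or $(2,-p)$. Let matrices of determinant $-1$ act antiholomorphically on the upper half plane. Then $\sigma,r_s,r_t$ are the reflections in the unit circle and in the vertical lines through $-s/2$ and $-t/2$. These geodesics bound a triangle with angles $\arccos(|s|/2)$, $\pi/5$ and $0$. The first angle is $\pi/3$, $\pi/3$, $\pi/2$ or $0$. So we obtain the stated triangle groups. They are discrete in this real embedding, whereas a finite index subgroup of $\SL_2(\Oc)$ is not.
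\end{proof}

\begin{corollary}\label{cor:irrational}
A full marked surface with $d=1$ is irrational unless it is a four-holed sphere of modular type.
\end{corollary}
\begin{proof}
In all other cases $\Gamma$ is Zariski dense in $\Res_{K/\Q}\SL_2$. So for an active curve $b$ there is a $\gamma\in\Gamma$ for which $\tau_b\gamma\tau_b\gamma^{-1}$ has irrational trace. The element $\gamma\tau_b\gamma^{-1}$ is the transvection of a curve.
\end{proof}

\section{Arithmeticity in higher dimension}\label{sect:higher}

We now assume that $d\ge2$. Then either $n+2h\ge5$, or $(h,n)$ is $(1,2)$ or $(2,0)$. In the first case we prove that $S$ has a single block and is irrational. The two remaining surfaces are treated in \S\ref{subsect:small}.

\subsection{Moving one boundary component}
We first show that on a polyhedral planar surface, a single boundary trace cannot vary while all active curves stay stationary. The next lemma reduces this to the four-holed sphere.

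\begin{lemma}\label{lemma:merge}
Let $S$ be a polyhedral planar marked surface with at least five boundary components, and let $c$ be one of them. There is a curve of order $>1$ that encloses two of the other components and whose other side has the same image as $S$.
\end{lemma}
\begin{proof}
Let $G$ be the image and let $g_1,\dots,g_r$ belong to the components other than $c$. Thus $r\ge4$, the $g_i$ generate $G$, and $g:=g_1\cdots g_r\ne1$. After Hurwitz moves, we must replace two adjacent entries by their product, which should be nontrivial, so that the tuple still generates.

Suppose that some $r-2$ entries generate, and move them to the end. If $g_1g_2\ne1$, we merge $g_1$ and $g_2$. Otherwise we move an entry different from $g_1$ from the last $r-2$ places into the third place, and merge $g_2$ and $g_3$.

Now suppose that no $r-2$ entries generate. Every generating set of $\Af_4$ contains a generating pair, so $G=\Af_5$. Two entries with different axes lie in a unique maximal subgroup, and with any entry outside it they generate. So $r=4$, and there are three generating entries $h_1,h_2,h_3$, which have distinct axes. Let $H_{ij}$ be the maximal subgroup containing $h_i$ and $h_j$. Move $h_i,h_j$ to the end and merge the first two entries. If $g\notin H_{ij}$, the merged entry lies outside $H_{ij}$ and we are done. Otherwise $g$ lies in all three $H_{ij}$. Distinct maximal subgroups have cyclic intersection, so $H_{12}\cap H_{13}=\langle h_1\rangle$ and $H_{12}\cap H_{23}=\langle h_2\rangle$. This gives $g=1$, a contradiction.
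\end{proof}

\begin{proposition}[{\bf Rigidity of a boundary trace}]\label{prop:rigid}
Let $S$ be a polyhedral planar marked surface with at least four boundary components, and let $u\in H^1(S;I)$. Suppose that all active curves, and all boundary components other than $c$, are stationary. Then $c$ is stationary.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:merge}, there is a polyhedral marked four-holed sphere $\Sigma\subset S$ with $c$ as a boundary component. Each of its other boundary components lies in $\partial S$, or is active in $S$, or cuts off a cyclic piece that does not contain $c$. By Lemma~\ref{lemma:relations} it is stationary in every case. So we may assume that $S=\Sigma$. Suppose that $\dot a_1=\dot a_2=\dot a_3=0$ and $\dot a_4=1$.

If all curves are stationary, then \eqref{eq:flip} gives $\dot\theta_1=\dot\theta_2=\dot\theta_3=0$. This says that $a_3=a_1=a_2=0$. Differentiating $F=0$ then gives $a_4=0$. The image of $\varphi$ is thus a quotient of the Euclidean group of signature $(2,2,2,2)$, and so it has an abelian subgroup of index $\le2$. This is impossible.

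So some curve is not stationary. It is not active, and by Lemma~\ref{lemma:relations} it bounds a cyclic pair of pants containing $c$. Choose the generators so that this curve is $x$. Then $g_3$ and $g_4$ have a common axis $\ell$, and $g_3g_4\ne1$. Since any three $g_i$ generate a polyhedral group, neither $g_1$ nor $g_2$ preserves $\ell$.

The curves $y,y',z,z'$ meet $x$ twice. For each of them, the side containing $c$ has image generated by $g_4$ and a conjugate of $g_1$ or $g_2$ under $\langle g_3,g_4\rangle$. For $x'$ that image is generated by $g_4$ and $g_1g_3g_1^{-1}$. None of these groups is cyclic, so these five curves are stationary. Differentiating \eqref{eq:flip} gives
\[
\dot x=a_3,\qquad z\dot x=a_1,\qquad y\dot x=a_2 .
\]
Hence $\tr M_1M_3^2=a_3z-a_1=0$ and $\tr M_2M_3^2=a_3y-a_2=0$.

Write $M_3=e^{\alpha v}$ and $M_4=e^{\beta v}$, with $v$ a unit vector on $\ell$. The component of $u$ along $v$ is additive on $\langle M_3,M_4\rangle$ and vanishes on $M_3$. So $\dot x=\sin(\alpha+\beta)/\sin\beta$. The equation $\dot x=a_3=2\cos\alpha$ now gives $\sin(\alpha-\beta)=0$, that is, $M_4=\pm M_3$. Therefore $a_2=\tr M_3M_4M_1=0$ and $a_1=\tr M_2M_3M_4=0$. So $g_1$ and $g_2$ are involutions. They invert $g_1g_2=(g_3g_4)^{-1}$ and hence preserve $\ell$, a contradiction.
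\end{proof}

\subsection{Irreducibility and irrationality}
\begin{proposition}\label{prop:irreducible}
A full marked surface with $n+2h\ge5$ has a single block.
\end{proposition}
\begin{proof}[Proof when $h=0$]
Choose a regular decomposition $c_1,\dots,c_d$. If $\Sigma_i$ is dihedral, then both its pairs of pants have the same image as $\Sigma_i$. If this held for all $i$, then $S$ would be dihedral, because the dual graph is a tree. So some $\Sigma_i$ is polyhedral. Let $U$ be the block of $c_i$. Cut $S$ along all the $c_j$ outside $U$, and let $S'$ be the piece containing $\Sigma_i$.

Suppose that $S'\ne S$, and let $c_j$ be a boundary component of $S'$. Let $u\in V(S)^*$ be the coordinate of $\delta_{c_j}$ in the basis \eqref{eq:basis}. It vanishes on $U$ and on the other boundary components of $S'$. Apply \eqref{eq:basis} to $S'$. It shows that every curve active in $S'$ pairs nontrivially with an element of $U$, and so lies in $U$. Such curves are therefore stationary, while $c_j$ is not. This contradicts Proposition~\ref{prop:rigid}. Hence $S'=S$ and $U=V(S)$.
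\end{proof}

\begin{proof}[Proof when $h>0$]
By Lemma~\ref{lemma:handle}, we can cut $S$ along $h$ curves of order $\ge3$ to obtain a full planar surface $S_0$. By the planar case, all curves active in $S_0$ lie in one block $U$ of $S$. Extend the cut curves to a regular decomposition. It suffices to prove that each cut curve $b$ lies in $U$.

Suppose that $b$ does not, and let $u$ be the coordinate of $\delta_b$ in the basis \eqref{eq:basis}. All curves active in $S_0$ are stationary. So are all boundary components of $S_0$ except the two copies of $b$. Describe $S_0$ by a tuple $(b^+,g_1,\dots,g_m,b^-)$, where $b^\pm$ belong to these copies and $m=n+2h-2\ge3$. Let $\ell^\pm$ be the axis of $b^\pm$.

We claim that after Hurwitz moves among the $g_i$, the axis of $g_m$ is not $\ell^-$ and some $g_i$ with $i<m$ moves $\ell^+$. As $S_0$ is full, we can arrange that $g_1$ moves $\ell^+$. If another entry has an axis different from $\ell^-$, we move it to the last place. Otherwise $g_2,\dots,g_m$ have axis $\ell^-$. They then have order $\ge3$, and $g_1\ell^-\ne\ell^-$. Consider the two equivalent tuples
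\[
(g_2,\dots,g_m,\,k^{-1}g_1k)\quad\text{and}\quad(g_1g_2g_1^{-1},\dots,g_1g_mg_1^{-1},\,g_1),\qquad k=g_2\cdots g_m .
\]
In both, the last entry has an axis different from $\ell^-$. Their first entries have order $\ge3$ and different axes, so one of them moves $\ell^+$. This proves the claim.

The curve around the last two boundary components now bounds a noncyclic pair of pants, and its other side $S_1$ is polyhedral. So this curve is active in $S_0$, and hence stationary. The surface $S_1$ has $m+1\ge4$ boundary components, and exactly one of them is not stationary. This contradicts Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proposition}\label{prop:irrational}
A full marked surface with $n+2h\ge5$ is irrational.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lemma:handle} and \ref{lemma:merge}, we may assume that $S$ is a five-holed sphere. We may also assume that it is the union of a full marked four-holed sphere $\Sigma$ and a pair of pants with boundary components $c,e,f$, glued along $c$. Suppose that $S$ is not irrational. By Corollary~\ref{cor:irrational}, every full marked four-holed sphere in $S$ is modular. In particular $\Sigma$ has curves $y$ and $z$ of order $3$, as in \eqref{eq:modular}. Let $\Sigma_y$ and $\Sigma_z$ be the four-holed spheres containing $c$ that these curves cut off from $S$.

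If $c$ has order $5$, then $\Sigma_y$ is full, as it contains loops of orders $3$ and $5$. But $c$ is a curve on $\Sigma_y$, which contradicts Proposition~\ref{prop:modular}.

Otherwise $\Sigma$ has type $(0,0,p,q)$ or $(1,1,p,-q)$, and $c$ is one of its first two boundary components. Up to sign, the boundary traces of $\Sigma_y$ and $\Sigma_z$ are then $(1,p,t_e,t_f)$ and $(1,q,t_e,t_f)$, in some order. Both surfaces are full. The only modular type with an entry $\pm1$ is $(1,1,p,-q)$. So $\{|t_e|,|t_f|\}$ equals both $\{1,q\}$ and $\{1,p\}$, which is absurd.
\end{proof}

\subsection{The two-holed torus and the closed surface of genus two}\label{subsect:small}
Each of these two surfaces has a hyperelliptic involution $\iota$, which is central in the mapping class group. It accounts for cases (ii)--(iv) of Theorem~\ref{thm:groups}.

We use the symmetric presentation of the two-holed torus \cite{G2}. Its fundamental group is free on three simple loops $a,b,c$ that cross each other at the base point only, with boundary loops $abc$ and $acb$. We call $(a,b,c)$ a \emph{standard triple}. The loops $ab$, $bc$ and $ca$ are also nonseparating curves. Any geometric basis $a,b$ of a one-holed subtorus extends to a standard triple. Dehn twists about $a$ and $b$ give the standard triples
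\begin{equation}\label{eq:triples}
(a,\,a^{-1}b,\,ca)\quad\text{and}\quad(ab^{-1},\,b,\,bc).
\end{equation}
The involution $\iota$ inverts $a$, $b$ and $c$. So the orbifold fundamental group of the quotient is obtained by adjoining an involution $s$ that inverts them. The four cone points are represented by $s$, $sa$, $sb$ and $sc$.

\begin{proposition}\label{prop:twoblocks}
Let $S$ be a full marked two-holed torus with two blocks. Then each block contains a saturating pair, and $C$ is a double of a Wiman-Edge or Winger curve.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:handle}, $S$ contains a polyhedral one-holed torus $T$. Every curve on $T$ has order $>1$ and noncyclic complement in $T$, since otherwise the image of $T$ would preserve a line. So these curves are active in $T$, and they lie in one block $U$ of $S$. Let $U'$ be the other block. Both have dimension $2$.

Let $(a,b,c)$ be any standard triple with $a,b$ a basis of $T$. We claim that one of $\delta_c,\delta_{ca},\delta_{bc}$ is not in $U$, and that
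\begin{equation}\label{eq:halfturn}
t_c=t_{ca}=t_{bc}=0 .
\end{equation}
Take a nonzero $u\in V(S)^*$ that vanishes on $U$. By Lemma~\ref{lemma:relations}(c), we may assume that $u(a)=u(b)=0$. Then $\xi:=u(c)M_c$ is nonzero. The derivatives of $t_c,t_{ca},t_{bc},t_{abc}$ are the traces of $\xi$, $\xi M_a$, $\xi M_b$, $\xi M_aM_b$. The last one is zero, and $1,M_a,M_b,M_aM_b$ is a basis of the quaternions. So one of the first three is nonzero, which is the first part of the claim.

The trace identity shows that \eqref{eq:halfturn} holds for $(a,b,c)$ if it holds for one of the triples \eqref{eq:triples}. So for the second part we may assume that $\delta_c\notin U$. By \eqref{eq:once}, the axis of $c$ is then perpendicular to those of $a$ and $b$. One of $a,b$ has order $\ge3$, so $\varphi(c)$ is an involution by \S\ref{subsect:ico}. This gives \eqref{eq:halfturn}.

Thus $\varphi(c)$ inverts $\varphi(a)$ and $\varphi(b)$. The image of $T$ is therefore normal, and $T$ is full. By Proposition~\ref{prop:table}, $U$ contains a saturating pair.

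For $U'$ we choose a special basis of $T$. Take $b$ of order $5$. Each of the ten cosets of $\langle\varphi(b)\rangle$ outside its normalizer contains at most one involution, and there are ten involutions outside the normalizer. So after replacing $a$ by some $ab^k$, we have $t_a=0$. Put $t':=t_{a^{-1}b}$. Then $t'\ne0$ because $T$ is not dihedral. Also $t'^2\ne t_b^2$, because $\kappa(0,t_b,t')=4-t_b^2-t'^2$ is totally positive. Both squares lie in $\{1,p^2,q^2\}$, so their ratio is irrational. By \eqref{eq:once} and \eqref{eq:halfturn}, applied to $(a,b,c)$ and $(a,a^{-1}b,ca)$, we have
\[
\delta_c\cdot\delta_{ca}=\pm2t_a=0,\qquad \delta_c\cdot\delta_{bc}=\pm2t_b,\qquad \delta_{ca}\cdot\delta_{bc}=\pm2t' .
\]
So the three curves lie in one block, and by the claim this block is $U'$. Hence $\delta_{ca}=\pm(t'/t_b)\delta_c$, and $ca,c$ is a saturating pair.

Finally, $\varphi$ extends to the orbifold $S/\iota$ by $s\mapsto\varphi(c)$. This extension is trivial at one cone point and has order $2$ at the other three. It defines an icosahedral curve with branching orders $(2,2,2,3)$ or $(2,2,2,5)$, of which $C$ is a double.
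\end{proof}

\begin{proposition}\label{prop:torus}
Theorem~\ref{thm:groups} holds for $(h,n)=(1,2)$.
\end{proposition}
\begin{proof}
If there are two blocks, then Proposition~\ref{prop:twoblocks} and Corollary~\ref{cor:block} show that we are in case (ii), with the stated group. Conversely, a double of $C'$ has an involution over $C'$ that commutes with $\Af_5$. It is the unique such lift of $\iota$, so it commutes with the monodromy. Its fixed space in $V$ has dimension $2$. Hence a double has two blocks.

Suppose that there is one block. If some nonseparating curve has order $5$, then $S$ is irrational by Lemma~\ref{lemma:handle}(a) and Corollary~\ref{cor:irrational}. So $\Gamma$ has finite index in $\Sp(V_\Oc)$, by Corollary~\ref{cor:block}.

Otherwise the traces of $a,b,c,ab,bc,ca$ are integers. As $S$ is full, $t_{abc}$ and $t_{acb}$ are then irrational and Galois conjugate. So $\iota$ takes the character to its Galois conjugate. It follows that $\varphi\circ\iota$ differs from $\varphi$ by an outer automorphism of order $2$. This is conjugation by a transposition, and sending $s$ to that transposition extends $\varphi$ to a homomorphism from the orbifold group of $S/\iota$ onto $\Sf_5$. The cone points go to odd involutions, that is, to transpositions. The boundary goes to a $5$-cycle. Hence $C$ is the Galois closure of a quintic polynomial, as in case (iii).

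Now let $C$ be any such Galois closure. As a rational representation, $I$ extends to $\Sf_5$, with odd elements acting antilinearly over $K$ \cite[\S2]{FL}. So $\Sf_5/\Af_5$ acts on $V$ by an antilinear involution. It commutes with $\Gamma$, because $\iota$ is central and $\Af_5$ has trivial centralizer in $\Sf_5$. Thus $\Gamma$ preserves a $\Q$-form of $V$. In particular $C$ belongs to neither of the two earlier cases, and there is one block. By Proposition~\ref{prop:criterion}(a), $\Gamma$ is Zariski dense in $\Sp(V)$. So its invariant alternating form is unique up to a scalar, and may be taken to be rational on the $\Q$-form. The two curves of a regular decomposition give transvections to which Theorem~\ref{thm:SV} applies. Hence $\Gamma$ is commensurable with $\Sp_4(\Z)$.
\end{proof}

\begin{proposition}\label{prop:genustwo}
Theorem~\ref{thm:groups} holds for $(h,n)=(2,0)$.
\end{proposition}
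\begin{proof}
By Lemma~\ref{lemma:handle}, choose a nonseparating curve $b$ of order $\ge3$ such that $Q:=S\ssm b$ is full. Let $T$ be a polyhedral one-holed torus containing $b$. As before, the curves on $T$ lie in one block $U$. Differentiating \eqref{eq:kappa} shows that $\delta_{\partial T}\in U$. The curve $\partial T$ has order $>1$ and is a commutator in $S\ssm T$, so $S\ssm T$ is noncyclic. By Lemma~\ref{lemma:relations}(a), the orthogonal vectors $\delta_b$ and $\delta_{\partial T}$ are independent. Therefore $\dim U\ge4$.

Suppose that $U=V$. Cut $Q$ along a curve $b'$ of order $\ge3$ to obtain a full four-holed sphere. If $b$ and $b'$ both have order $3$, this sphere is not modular. Otherwise one of them lies on a full one-holed torus. In both cases $S$ is irrational, so $\Gamma$ has finite index in $\Sp(V_\Oc)$.

Suppose that there is a second block $U'$, necessarily of dimension $2$. Then
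\[
V(Q)=\delta_b^\perp/K\delta_b=(U\cap\delta_b^\perp)/K\delta_b\ \oplus\ U',
\]
and the vanishing cycle of every curve on $Q$ lies in one of the summands. So these summands are the blocks of $Q$, and each contains a saturating pair by Proposition~\ref{prop:twoblocks}. The pair in $U'$ is a saturating pair of $S$. The pair in the first summand, together with a curve on $Q$ not orthogonal to it, gives two curves in $U$ whose transvections have a product of irrational trace. By Corollary~\ref{cor:block}, $\Gamma$ is commensurable with $\Sp_4(\Oc)\times\SL_2(\Oc)$.

It remains to identify $C$ in this case. The orbifold group of $S/\iota$ is generated by involutions $s_1,\dots,s_6$ with product $1$, where $s_1,\dots,s_4$ generate that of $Q/\iota$ and $b=s_1s_2s_3s_4$. The group $\pi_1(S)$ is generated by $\pi_1(Q)$ and $s_4s_5$. Let $\psi$ be the extension of $\varphi$ to $Q/\iota$ found in Proposition~\ref{prop:twoblocks}, and put $g_5:=\psi(s_4)\varphi(s_4s_5)$. Since $s_5$ inverts $b$, the element $g_5$ inverts $\varphi(b)$, which has order $\ge3$. So $g_5$ and $g_6:=(\varphi(b)g_5)^{-1}$ are involutions. Sending $s_5,s_6$ to $g_5,g_6$ extends $\psi$ to $S/\iota$, and the extension restricts to $\varphi$. It has order $2$ at five cone points and is trivial at the sixth. So $C$ is a double as in case (iv). Conversely, for such a double $V$ has a $\Gamma$-invariant subspace of dimension $4$, by the argument in the proof of Proposition~\ref{prop:torus}. So it has two blocks.
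\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:groups}]
For $d=1$, both theorems follow from Propositions~\ref{prop:table}, \ref{prop:modular} and \ref{prop:triangle}. None of the four thin types is Galois invariant, so there are exactly eight thin families. For $n+2h\ge5$, Propositions~\ref{prop:irreducible} and \ref{prop:irrational} and Corollary~\ref{cor:block} show that $\Gamma$ has finite index in $\Sp(V_\Oc)$. The two remaining cases are Propositions~\ref{prop:torus} and \ref{prop:genustwo}, and all the groups that appear there are arithmetic.
\end{proof}

\end{document}
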